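\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\MP}{Mar\v cenko--Pastur}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\uH}{\underline H}
\newcommand{\us}{\underline s}

\begin{document}

\title[Sample correlation matrices with arbitrary tails]{Limiting spectral distribution of sample correlation matrices with arbitrary tails and arbitrary linear dependence}
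\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic spectral distribution of Pearson's sample correlation matrix when the variables are linear combinations of independent sources and the dimension is proportional to the sample size. No condition is placed on the laws of the sources or on the mixing matrix. Uniformly over all such models, the spectrum is approximated by the solution of one fixed point equation. For i.i.d.\ entries we decide exactly when a limit exists. We then reduce the $\alpha$-heavy \MP\ law to an explicit scalar equation and prove that, apart from the atom forced by the rank, it has a smooth density which is positive on the whole half-line. For dependent data with infinite variance we obtain limit theorems for block, moving average and factor models. In the factor model the limit is random.
\end{abstract}

\maketitle

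\section{Introduction}

Variables are usually standardized before a principal component analysis, so the eigenvalues inspected in practice are often those of the sample correlation matrix. Standardization also keeps this matrix meaningful for heavy-tailed data: its entries lie in $[-1,1]$ whether or not a variance exists. One would therefore like to know its spectral distribution without any moment condition.

We consider a $p\times n$ data matrix $X=U\tilde X$. The rows of $\tilde X$ are independent \emph{sources}, each observed $n$ times, and $U$ is a non-random mixing matrix. The sample correlation matrix is
\[
R=\{\operatorname{diag}(S)\}^{-1/2}\,S\,\{\operatorname{diag}(S)\}^{-1/2},
\]
where $S$ is the sample covariance matrix of $X$. We study the eigenvalues of $R$ when $p$ and $n$ are large and comparable.

\subsection{Related literature}

For i.i.d.\ entries with finite variance, Jiang \cite{Jiang} showed that the limiting spectral distribution (LSD) of $R$ is the \MP\ law \cite{MP}. Bai and Zhou \cite{BZ} extended this to the domain of attraction of the normal law. D\"ornemann and Heiny \cite{DH} characterized the validity of the \MP\ law through quadratic forms, and Dong and Yao \cite{DY} gave necessary and sufficient conditions on the entries. Fluctuations and extreme eigenvalues under finite variance and infinite fourth moment are studied in \cite{LPXZ,LPZZ,LLLXZ}.

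A new limit appears when the variance is infinite. For symmetric i.i.d.\ entries with tail index $\alpha\in(0,2)$, Heiny and Yao \cite{HY} proved convergence to the \emph{$\alpha$-heavy \MP\ law}, which they described by a combinatorial formula for its moments. Dong, Heiny and Yao \cite{DHY} represented this law implicitly, through the unknown limiting distribution of the diagonal resolvent entries, and proved that it has no atoms away from the origin. These works leave open whether it has a density.

For dependent variables, El Karoui \cite{EK} and Heiny \cite{H} obtained the generalized \MP\ law by comparing $R$ with $S$, which requires about four moments. In \cite{DH} this was lowered to $2+\delta$ moments, for a well-conditioned symmetric $U$ with a bounded number of non-zero entries per row. We know of no result that identifies the LSD for dependent variables with infinite variance.

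\subsection*{Our contributions}
\begin{itemize}
\item For every mixing matrix and all laws of the sources, we give a fixed point equation whose solution approximates the spectral distribution of $R$ (Theorem~\ref{thm:main}). The error bound depends on neither. Block, moving average and factor models with infinite variance are worked out in Theorem~\ref{thm:stable}.
\item In the i.i.d.\ case we find a necessary and sufficient condition for the existence of an LSD (Theorem~\ref{thm:iff}). We obtain a closed equation for the $\alpha$-heavy \MP\ law (Theorem~\ref{thm:explicit}) and determine its atom, its support and its density (Theorem~\ref{thm:density}).
\end{itemize}

\subsubsection*{Structure of this paper}
Section~\ref{sec:iid} states the results for i.i.d.\ entries and Section~\ref{sec:dep} those for dependent variables. Section~\ref{sec:pfiid} deduces the former from Theorem~\ref{thm:main}. That theorem is proved in Section~\ref{sec:pfmain}, independently of Section~\ref{sec:pfiid}. Two auxiliary lemmas are in the Appendix.

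\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The empirical spectral distribution of a symmetric matrix $M$ is $F^M$. The Stieltjes transform of a law $H$ is $s_H(z)=\int(x-z)^{-1}H(\mathrm dx)$, and $\C^+$ is the open upper half-plane. We put $\gamma_n=p/n$ and
\[
\uH=(1-\gamma_n)\delta_0+\gamma_nH ,
\]
with $\gamma=\lim\gamma_n$ in place of $\gamma_n$ for limit laws. Thus $\underline{F^{MM^\top}}=F^{M^\top M}$ for a $p\times n$ matrix $M$. The Wasserstein-1 distance is denoted by $\cW$. The letters $C,c$ stand for positive constants.

\subsection{The model}
Let $\tilde X$ be a random $m\times n$ matrix, $U\in\R^{p\times m}$ and $X=U\tilde X$. Subtract from each row of $X$ its mean and divide it by its Euclidean norm, with the convention $0/0=0$. Call the result $Y$. Then $R=YY^\top$.

Apply the same operation to the sources, discarding constant ones, which do not affect $R$. Let $B_i$ be the squared norm of the centered $i$th row of $\tilde X$, and let $y_i\in\R^n$ be the corresponding unit vector. Define
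\begin{equation}\label{eq:VP}
P_{i\nu}=y_{i\nu}^2,\qquad V_{ki}=\frac{U_{ki}\sqrt{B_i}}{\big(\sum_lU_{kl}^2B_l\big)^{1/2}} .
\end{equation}
The weight $P_{i\nu}$ is the share of observation $\nu$ in the sample variance of source $i$. The rows of $V$ have norm at most one, and its columns are denoted by $v_1,\dots,v_m$.

\begin{remark}
The papers \cite{DH,HY} do not subtract the row means $\bar X_k$. This changes $Y$ by a matrix of squared Frobenius norm at most $2\sum_kn\bar X_k^2/\sum_\nu X_{k\nu}^2$. That bound is $o_\P(p)$ if each source has symmetric i.i.d.\ entries. It is also $o_\P(p)$ in the setting of Section~\ref{sec:iid} if $\E\xi=0$ or $\E\xi^2=\infty$, by \eqref{eq:center}. In these cases both versions have the same LSD.
\end{remark}

\section{The i.i.d.\ case}\label{sec:iid}

In this section $U=I_p$, the entries of $\tilde X$ are i.i.d.\ copies of a non-degenerate random variable $\xi$, and $p/n\to\gamma\in(0,\infty)$. For $\alpha\in[0,2)$ we write $\xi\in\cD_\alpha$ if $\P(|\xi|>x)$ is regularly varying with index $-\alpha$. We write $\xi\in\cD_2$ if $\xi$ is in the domain of attraction of the normal law.

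\begin{theorem}\label{thm:iff}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $F^R$ converges weakly in probability to a non-random law.
\item[(ii)] $\xi\in\cD_\alpha$ for some $\alpha\in[0,2]$.
\end{itemize}
In this case the convergence holds almost surely, and the limit $H_{\alpha,\gamma}$ depends only on $\alpha$ and $\gamma$. The law $H_{2,\gamma}$ is the \MP\ law, and $\uH_{0,\gamma}$ is the Poisson law with mean $\gamma$.
\end{theorem}

For $0<\alpha<2$ the limit is the $\alpha$-heavy \MP\ law of \cite{HY}. To describe it, let ${}_1F_1$ be Kummer's function and put
\[
\beta=\frac\alpha2,\qquad\kappa(t)={}_1F_1(1-\beta;2;-t),\qquad\psi(t)=t\kappa(t),\qquad\cK=\{\theta\ne0:0<\arg\theta<\pi\beta\}.
\]

\begin{theorem}\label{thm:explicit}
Let $0<\alpha<2$. For every $z\in\C^+\cup(0,\infty)$ the equation
\begin{equation}\label{eq:theta}
\theta=1+\ii\beta\int_0^\infty\exp\Big(\ii zt-\frac{\gamma\psi(\ii t)}\theta\Big)\kappa(\ii t)\dd t
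\end{equation}
has exactly one solution $\theta(z)\in\cK$. Iterating the right-hand side from any point of $\cK$ converges to it. For $z\in\C^+$,
\begin{equation}\label{eq:s}
s_{\uH_{\alpha,\gamma}}(z)=\ii\int_0^\infty\exp\Big(\ii zt-\frac{\gamma\psi(\ii t)}{\theta(z)}\Big)\dd t .
\end{equation}
\end{theorem}

The formulas interpolate between the endpoint cases. For $\beta=1$ we have $\kappa=1$, and they reduce to $\theta=1+\us$ and $\us=(\gamma/\theta-z)^{-1}$, the \MP\ equation. For $\beta=0$ we have $\theta=1$ and $\psi(t)=1-e^{-t}$, which gives the Poisson law. The intermediate laws are more regular than either endpoint.

\begin{theorem}\label{thm:density}
Let $0<\alpha<2$. Then $H_{\alpha,\gamma}=(1-1/\gamma)_+\delta_0+f(x)\dd x$, where
\[
f(x)=\frac1{\pi\gamma}\Re\int_0^\infty\exp\Big(\ii xt-\frac{\gamma\psi(\ii t)}{\theta(x)}\Big)\dd t,\qquad x>0 .
\]
The density $f$ is infinitely differentiable and strictly positive on $(0,\infty)$. In particular, the support is $[0,\infty)$ for every $\gamma$.
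\end{theorem}

\section{Adding dependency}\label{sec:dep}

We now allow any mixing matrix and make only two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item The rows of $\tilde X$ are independent, and the entries of each row are exchangeable (for instance i.i.d.).
\item $n\ge4$ and $\gamma_0^{-1}\le p/n\le\gamma_0$ for a constant $\gamma_0$.
\end{enumerate}
The number of sources, their laws and the matrix $U$ are arbitrary and may change with $n$.

Fix $\lambda>0$ and a law $\eta$ on $[0,1]$. Let $h$ and $(h_{i\mu})$ be i.i.d.\ with law $\eta$, and let $\E_h$ be the expectation over these variables only. Define
\begin{equation}\label{eq:Ac}
A=\sum_{i,\mu}P_{i\mu}h_{i\mu}v_iv_i^\top,\qquad
c_{j\nu}=P_{j\nu}\,v_j^\top\big(\lambda I+A-P_{j\nu}h_{j\nu}v_jv_j^\top\big)^{-1}v_j ,
\end{equation}
and
\[
\Lambda_t(V,P;\eta)=\sum_{j,\nu}\E_h\big[1-e^{-tc_{j\nu}}\big].
\]
Our equation for $\eta$ is
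\begin{equation}\label{eq:master}
\E_h\,e^{-t(1/h-1)}=\exp\big(-n^{-1}\Lambda_t(V,P;\eta)\big),\qquad t>0 .
\end{equation}
It says that $1/h-1$ is distributed as the sum of the points of a Poisson process with intensity $n^{-1}\sum_{j,\nu}\mathrm{Law}(c_{j\nu})$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. For every $\lambda>0$, equation \eqref{eq:master} has exactly one solution $\eta$. There is a unique law $H_n$ on $[0,\infty)$ such that, with these solutions,
\begin{equation}\label{eq:Hn}
s_{H_n}(-\lambda)=\frac1p\E_h\tr(\lambda I+A)^{-1},\qquad\lambda s_{\uH_n}(-\lambda)=\E_hh,\qquad\lambda>0 .
\end{equation}
With a constant $C$ that depends only on $\lambda$ and $\gamma_0$,
\begin{equation}\label{eq:rate}
\E\Big|\int\log(1+x/\lambda)\,(F^R-H_n)(\mathrm dx)\Big|\le Cn^{-1/3}.
\end{equation}
In particular, the L\'evy distance between $F^R$ and $H_n$ tends to zero in probability, uniformly over all models satisfying {\rm(A1)} and {\rm(A2)}.
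\end{theorem}

\begin{remark}
(1) The law $H_n$ depends on the data only through the order statistics of the individual sources. This randomness cannot be removed in general, by Theorem~\ref{thm:stable}(c).

(2) Put $\epsilon_n=p^{-1}\sum_i\|v_i\|^2(\sum_\nu P_{i\nu}^2)^{1/2}$. The expected trace norm of $A-(\E_hh)VV^\top$ is at most $p\epsilon_n$. So by \eqref{eq:Hn}, $s=s_{H_n}(z)$ satisfies at $z=-\lambda$
\[
\Big|s-\int\frac{F^{VV^\top}(\mathrm dx)}{x(1-\gamma_n-\gamma_nzs)-z}\Big|\le\frac{\epsilon_n}{\lambda^2}.
\]
When $\epsilon_n\to0$, this is the \MP\ equation of \cite[Theorem 3.1]{DH}, with $VV^\top$ as population correlation matrix.
\end{remark}

We next take limits for sources with infinite variance. Let $(\omega_{i\nu})_{\nu\ge1}$, $i=1,2,\dots$, be the decreasingly ordered points of independent Poisson processes with intensity $\beta x^{-1-\beta}\dd x$ on $(0,\infty)$. Put
\[
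B_i^*=\sum_\nu\omega_{i\nu},\qquad P^*_{i\nu}=\omega_{i\nu}/B_i^*,\qquad k_\beta=\sin(\pi\beta)/\pi .
\]

\begin{theorem}\label{thm:stable}
Let the entries of $\tilde X$ be i.i.d.\ copies of $\xi\in\cD_\alpha$, where $0<\alpha<2$ and $\beta=\alpha/2$, and let $p/n\to\gamma\in(0,\infty)$.
\begin{itemize}
\item[(a)] Let $U$ be block diagonal, all blocks being equal to a fixed $d\times d'$ matrix $U_0$ without zero rows. Define $V^*$ by \eqref{eq:VP} from $U_0$ and $(B_i^*)$. Then $F^R$ converges almost surely to the law $H$ with $\lambda s_{\uH}(-\lambda)=\E h$, where the law $\eta$ of $h$ is the unique solution of
\begin{equation}\label{eq:block}
\E e^{-t(1/h-1)}=\exp\Big(-\frac\gamma d\,\E\Lambda_t(V^*,P^*;\eta)\Big),\qquad t>0 .
\end{equation}
\item[(b)] Let $X_{k\nu}=\sum_{l=0}^qu_l\tilde X_{k+l,\nu}$ with fixed coefficients, not all zero. Then $F^R$ converges almost surely to a non-random law. It is the limit as $L\to\infty$ of the laws in {\rm(a)} for the $L\times(L+q)$ Toeplitz blocks with these coefficients and the ratios $\gamma L/(L+q)$.
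\item[(c)] Let $X_{k\nu}=\tilde X_{k\nu}+b\tilde X_{0\nu}$ with $b\ne0$. Then $F^R$ converges in distribution to $H^{(\sigma)}$ evaluated at the random parameter $\sigma=b^2B_1^*$. For fixed $\sigma\ge0$, the law $H^{(\sigma)}$ is given by
\begin{equation}\label{eq:real1}
s_{\uH^{(\sigma)}}(-\lambda)=\int_0^\infty e^{-\lambda t-\tau\psi(t)}\dd t,
\end{equation}
where $(\theta,\tau)$ is the unique positive solution of
\begin{equation}\label{eq:real2}
\theta=1+\beta\int_0^\infty e^{-\lambda t-\tau\psi(t)}\kappa(t)\dd t,\qquad\tau=\frac{\gamma\beta}{k_\beta}\,\E\big(\theta^{1/\beta}B_1^*+\sigma\big)^{-\beta}.
\end{equation}
The laws $H^{(\sigma)}$ are pairwise distinct, so the limit is not deterministic.
\end{itemize}
\end{theorem}

\begin{example}
The LSD is not a function of $UU^\top$. In case (a), Lemma~\ref{lem:limit} below gives $s_H(-\lambda)=d^{-1}\E\tr(\lambda I+A)^{-1}$. Expanding at $\lambda=\infty$ yields
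\[
\int x^2H(\mathrm dx)=\gamma+d^{-1}\E\|V^*V^{*\top}\|_F^2 .
\]
For $U_0=I_2$ this is $1+\gamma$. For a rotation by $\pi/4$ it is
\[
1+\gamma+\E\Big(\frac{B_1^*-B_2^*}{B_1^*+B_2^*}\Big)^2>1+\gamma,
\]
although $UU^\top=I$ in both cases.
\end{example}

\subsection{Strategy of the proof}
We condition on the order statistics of each source. The only randomness left is then one uniform permutation per source. Independently permuted sources are nearly orthogonal, so $Y$ is close to $\sum_iv_iy_i^\top$. This removes the nonlinear normalization without using any moments.

The matrix $V$ can be dense, so there is no local limit to work with. We therefore compare two independent copies of the model with a doubled model, in which every source is spread over the columns of both copies. The comparison exchanges one source at a time, and its error is summable under repeated doubling. After many doublings the original $p$ rows act as a single vertex of a sparse, locally tree-like graph. Equation \eqref{eq:master} is the resolvent recursion on the limiting tree.

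Several ideas are borrowed. Interpolating between a system and its two halves goes back to Guerra and Toninelli \cite{GT} and, for sparse graphs, to \cite{BGT}. Repeated $2$-lifts are used in \cite{Cs}. Resolvent recursions on trees follow Bordenave and Lelarge \cite{BL}, and Poisson--Dirichlet weights of self-normalized rows appear in \cite{BCC}. The shape of \eqref{eq:Hn} is related to freeness over the diagonal \cite{ACDGM}. The negligibility of the off-diagonal part of self-normalized quadratic forms was observed in \cite{DH,DHY}. For heavy-tailed matrices without normalization, the reduction to one fractional moment is due to \cite{BG,BDG}. Our use of the Schwarz lemma follows the treatment of free subordination in \cite{BB}.

\subsection{Outlook}
We prove regularity of the limit only in the i.i.d.\ case. It remains open whether the laws in Theorem~\ref{thm:stable} have densities. The bound \eqref{eq:rate} concerns the global scale, and we do not expect its exponent to be optimal. On the other hand, the fixed point in \eqref{eq:theta} is attracting at every positive energy, which is the kind of stability a local law would require.

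\section{Proofs of results in the i.i.d.\ case}\label{sec:pfiid}

\subsection{Auxiliary results}
Since $R$ is invariant under shifts, we may assume that $\E\xi=0$ if $\E\xi^2<\infty$. A row $x$ of $\tilde X$ with mean $\bar x$ then satisfies
\begin{equation}\label{eq:center}
\sqrt n\,|\bar x|/\|x\|\to0\quad\text{in probability}.
\end{equation}
For finite variance this is the law of large numbers. Otherwise it follows from $\|x\|^2/n\to\infty$ and the bound $n|\bar x|\le nK+\|x\|\,\#\{\nu:|x_\nu|>K\}^{1/2}$, valid for every $K$.

By \eqref{eq:center}, centering changes the vector of squared entries by $o_\P(\|x\|^2)$ in $\ell^1$. Hence the following classical facts, usually stated without centering, apply to our weights.
\begin{enumerate}[label=(F\arabic*)]
\item For $\alpha\in[0,2]$, we have $\E\sum_\nu P_{1\nu}^2\to1-\alpha/2$ if and only if $\xi\in\cD_\alpha$. See \cite[Section 5]{FJT}, \cite[Proposition 1]{MZ} and \cite[Theorem 2.4]{DH}.
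\item Let $\xi\in\cD_\alpha$ with $0<\alpha<2$, and let $n\P(|\xi|>a_n)\to1$. Then the decreasing rearrangement of $(B_1P_{1\nu}/a_n^2)_\nu$ converges in law in $\ell^1$ to $(\omega_{1\nu})_\nu$; see \cite{LWZ}.
\end{enumerate}

The next lemma passes to the limit in \eqref{eq:master}. It allows blocks because we use it again for Theorem~\ref{thm:stable}.

\begin{lemma}\label{lem:limit}
Suppose that $V$ is block diagonal with blocks of fixed size $d\times d'$ and rows of norm at most one, and that $p/n\to\gamma$. Suppose that the blocks, together with the ordered weights of their sources, are i.i.d.\ and converge in law in $\R^{d\times d'}\times(\ell^1)^{d'}$ to a pair $(V^*,P^*)$. Then $H_n$ converges in probability to a law $H$. It satisfies
\[
\lambda s_{\uH}(-\lambda)=\E h,\qquad s_H(-\lambda)=d^{-1}\E\tr(\lambda I+A)^{-1},
\]
where $\eta$ is the unique solution of \eqref{eq:block} and $A$ is formed from $(V^*,P^*)$.
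\end{lemma}

\begin{proof}
The function $\Lambda_t$ is additive over blocks and invariant under reordering the weights of a source. On one block it is bounded by $td/\lambda$. By the resolvent identity it is Lipschitz in the block, in the weights with respect to $\ell^1$, and in $\eta$ with respect to $\cW$.

The laws on $[0,1]$ form a compact set. Hence the law of large numbers gives, for all $t$ and $\lambda$,
\[
\sup_\eta\big|n^{-1}\Lambda_t(V,P;\eta)-(\gamma/d)\,\E\Lambda_t(V^*,P^*;\eta)\big|\to0\quad\text{in probability}.
\]
Every subsequence has a further subsequence along which this holds almost surely for all rational $t,\lambda$. Along it, every limit point of the solutions of \eqref{eq:master} solves \eqref{eq:block}. That equation has a unique solution by Lemma~\ref{lem:fix}. So $s_{\uH_n}(-\lambda)$ converges for all rational $\lambda>0$. The laws $H_n$ have mean at most one and therefore converge weakly. The trace formula follows from \eqref{eq:mecke}.
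\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}
With probability tending to one no source is constant, and then $V=I$. Put
\[
g=h/\lambda,\qquad\us=\E_hg=s_{\uH_n}(-\lambda),\qquad Q_j=\lambda^{-1}\sum_\nu P_{j\nu}h_{j\nu},\qquad\chi_n=\frac1p\sum_{j,\nu}P_{j\nu}^2 .
\]
Then $0\le Q_j\le1/\lambda$, $\E_hQ_j=\us$ and $\Var_hQ_j=\Var_h(g)\sum_\nu P_{j\nu}^2$. By \eqref{eq:Hn} we have $\lambda\us=1-\gamma_n+n^{-1}\sum_j\E_h(1+Q_j)^{-1}$. Therefore
\begin{equation}\label{eq:defect}
\mathcal E_n(\lambda):=\lambda\us-1+\frac{\gamma_n\us}{1+\us}=\frac1n\sum_j\E_h\frac{(Q_j-\us)^2}{(1+Q_j)(1+\us)^2}.
\end{equation}

\emph{{\rm(i)} implies {\rm(ii)}.} Let $\lambda\ge1$. By \eqref{eq:defect}, $\mathcal E_n(\lambda)=\gamma_n\chi_n\Var_h(g)(1+O(1/\lambda))$. Here and below, the error terms are uniform in $n$ and in the data.

By \eqref{eq:master}, $g=(\lambda+\Sigma)^{-1}$, where $\Sigma$ is a Poisson sum with jumps $\lambda c_{j\nu}=P_{j\nu}(1+O(1/\lambda))$ that do not exceed $P_{j\nu}$. Hence $\Var_h\Sigma=\gamma_n\chi_n+O(1/\lambda)$ and $\E_h\Sigma^4\le C$. Since $|\lambda^2g-\lambda+\Sigma|\le\Sigma^2/\lambda$, we obtain
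\[
\big|\lambda^4\mathcal E_n(\lambda)-\gamma_n^2\chi_n^2\big|\le C/\lambda .
\]
Under (i), Theorem~\ref{thm:main} shows that $\mathcal E_n(\lambda)$ converges in probability to a constant for each $\lambda$. Letting $\lambda\to\infty$, we see that $\chi_n$ does so too. Thus $\E\chi_n$ converges to a number in $[0,1]$, and (F1) gives (ii).

\emph{{\rm(ii)} implies {\rm(i)}.} If $\alpha=2$, then $\chi_n\to0$ in probability by (F1), and $0\le\mathcal E_n(\lambda)\le\gamma_n\chi_n/\lambda^2$. So $\us$ converges to the unique positive root of $\lambda\us+\gamma\us/(1+\us)=1$, which identifies the \MP\ law.

If $\alpha=0$, then $\max_\nu P_{1\nu}\to1$ by (F1). Lemma~\ref{lem:limit} applies with $d=d'=1$ and $P^*=(1,0,\dots)$. Equation \eqref{eq:block} then says that $h=\lambda/(\lambda+\Sigma)$ with $\Sigma$ Poisson of mean $\gamma$. If $0<\alpha<2$, Lemma~\ref{lem:limit} applies by (F2). In all cases Theorem~\ref{thm:main} transfers the limit from $H_n$ to $F^R$.

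Finally, resampling one source changes one row of $Y$. By the rank inequality \cite[Theorem A.44]{BS}, it changes the distribution function $F^R$ by at most $1/p$. McDiarmid's inequality and the Borel--Cantelli lemma give almost sure convergence. \qed

\subsection{Solving the equation on the negative axis}
Let $0<\beta<1$. Euler's integral for ${}_1F_1$ and an integration by parts give
\begin{equation}\label{eq:psi}
\kappa(t)=\frac{k_\beta}\beta\int_0^1e^{-tv}\Big(\frac{1-v}v\Big)^\beta\dd v,\qquad
\psi(t)=k_\beta\int_0^\infty\big(1-e^{-tu/(1+u)}\big)\frac{\mathrm du}{u^{1+\beta}} .
\end{equation}
Thus $\kappa$ and $\psi'$ are the Laplace transforms of the Beta$(1-\beta,1+\beta)$ and Beta$(1-\beta,\beta)$ laws. Comparing expansions in powers of $1/u$ shows that
\begin{equation}\label{eq:frac}
(1+1/u)^\beta=1+k_\beta\int_0^1\Big(\frac{1-v}v\Big)^\beta\frac{\mathrm dv}{u+v},\qquad u\in\C\setminus[-1,0].
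\end{equation}

\begin{lemma}\label{lem:solve}
Let $d=d'=1$, $\sigma\ge0$ and $(V^*)^2=B_1^*/(B_1^*+\sigma)$. Then \eqref{eq:real2} has a unique positive solution, and the law defined by \eqref{eq:block} satisfies \eqref{eq:real1}. If $\sigma=0$, then $\tau=\gamma/\theta$.
\end{lemma}

\begin{proof}
Drop the index $i=1$. For a law $\eta$, put $g=h/\lambda$ and $\theta=\E(1+g)^\beta$. From \eqref{eq:Ac},
\[
\lambda c_\nu=\frac{\omega_\nu}{\omega_\nu+\sigma+\sum_{\mu\ne\nu}\omega_\mu(1+g_\mu)} .
\]
By the mapping theorem for Poisson processes, $\sum_\mu\omega_\mu(1+g_\mu)$ has the law of $\theta^{1/\beta}B^*$. Apply the Mecke formula and substitute $\omega=u(\theta^{1/\beta}B^*+\sigma)$. This gives
\[
\gamma\,\E\sum_\nu\big(1-e^{-t\lambda c_\nu}\big)
=\gamma\beta\,\E\big(\theta^{1/\beta}B^*+\sigma\big)^{-\beta}\int_0^\infty\big(1-e^{-tu/(1+u)}\big)\frac{\mathrm du}{u^{1+\beta}}=\tau\psi(t),
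\]
with $\tau$ as in \eqref{eq:real2}. So \eqref{eq:block} states that $g=(\lambda+\Sigma)^{-1}$, where $\E e^{-t\Sigma}=e^{-\tau\psi(t)}$. Computing $\E g$ gives \eqref{eq:real1}. Computing $\E(1+g)^\beta$ with \eqref{eq:psi} and \eqref{eq:frac} gives the first equation in \eqref{eq:real2}.

Conversely, every positive solution of \eqref{eq:real2} defines in this way a solution of \eqref{eq:block}, so it is unique. The last claim follows from $\E e^{-tB^*}=\exp(-\Gamma(1-\beta)t^\beta)$, which implies $\E(B^*)^{-\beta}=k_\beta/\beta$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:explicit} and \ref{thm:density}}
Let $\Phi(z,\theta)$ be the right-hand side of \eqref{eq:theta}, and put $\Phi(z,0)=1$.

\begin{lemma}\label{lem:selfmap}
For $z\in\C^+\cup(0,\infty)$, the map $\Phi(z,\cdot)$ is continuous and bounded on $\overline\cK$ and holomorphic in $\cK$. It sends $\overline\cK\setminus\{0\}$ into the open sector $\cK$.
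\end{lemma}

\begin{proof}
\emph{Step 1: a probabilistic representation.} Write $\theta=|\theta|e^{\ii\beta\phi}$ with $\phi\in[0,\pi]$, and let $w(r)=re^{-\ii\phi}/(1+re^{-\ii\phi})$. Then $\Im w(r)\le0$, with strict inequality if $0<\phi<\pi$. For $t>0$ the function $e^{-\ii tu/(1+u)}$ is holomorphic in $\Im u<0$ and bounded there by one. We may therefore rotate the ray of integration in \eqref{eq:psi}:
\begin{equation}\label{eq:rot}
\frac{\gamma\psi(\ii t)}\theta=\frac{\gamma k_\beta}{|\theta|}\int_0^\infty\big(1-e^{-\ii tw(r)}\big)\frac{\mathrm dr}{r^{1+\beta}} .
\end{equation}
The case $\phi=\pi$ follows by dominated convergence.

Let $\Sigma_\theta=\sum_kw(r_k)$, where $(r_k)$ is a Poisson process with intensity $\gamma k_\beta|\theta|^{-1}r^{-1-\beta}\dd r$. Then $\Im\Sigma_\theta\le0$ and $\E e^{-\ii t\Sigma_\theta}=e^{-\gamma\psi(\ii t)/\theta}$. For $z\in\C^+$, Fubini's theorem and \eqref{eq:frac} give
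\begin{equation}\label{eq:prob}
\Phi(z,\theta)=\E\Big(1+\frac1{\Sigma_\theta-z}\Big)^\beta,\qquad
\ii\int_0^\infty e^{\ii zt-\gamma\psi(\ii t)/\theta}\dd t=\E\frac1{\Sigma_\theta-z}.
\end{equation}

\emph{Step 2: continuity.} The L\'evy measure of $\psi$ is $k_\beta v^{-1-\beta}(1-v)^{\beta-1}\dd v$ on $(0,1)$. It differs from the measure $k_\beta v^{-1-\beta}\dd v$ on $(0,\infty)$ by a finite signed measure. Hence
\begin{equation}\label{eq:growth}
\psi(t)=t^\beta/\Gamma(1+\beta)+O(1),\qquad\Re t\ge0 .
\end{equation}
We have $|\arg(\ii^\beta/\theta)|\le\pi\beta/2<\pi/2$. Together with \eqref{eq:rot} this yields
\begin{equation}\label{eq:decay}
\big|e^{-\gamma\psi(\ii t)/\theta}\big|\le\min\big\{1,\ e^{-(ct^\beta-C)/|\theta|}\big\},\qquad t>0 .
\end{equation}
So the integrals in \eqref{eq:theta} and \eqref{eq:s} converge with all their derivatives in $(z,\theta)$, locally uniformly for $\Im z\ge0$ and $\theta\in\overline\cK\setminus\{0\}$.

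For fixed $t>0$, the real part of the integral in \eqref{eq:rot} is positive and continuous in $\phi\in[0,\pi]$. Thus $e^{-\gamma\psi(\ii t)/\theta}\to0$ as $\theta\to0$ in $\overline\cK$, and $\Phi(z,\theta)\to1$ by dominated convergence.

\emph{Step 3: boundedness.} Let $|\theta|\ge1$. We have $|\psi'(\ii t)|\le1$, and $|\kappa(\ii t)|\le Ct^{\beta-1}$ by \eqref{eq:growth}. The characteristic function of the Beta$(1-\beta,\beta)$ law satisfies $|\psi'(\ii t)|\le Ct^{-\min(\beta,1-\beta)}$. Since $\kappa'(t)=(\psi'(t)-\kappa(t))/t$, the function $\kappa'(\ii t)$ is integrable on $(0,\infty)$. Integrating by parts and using \eqref{eq:decay}, we get
\[
|\Phi(z,\theta)-1|\le\frac C{|z|}\Big(1+\int_0^\infty|\kappa'(\ii t)|\dd t+\frac1{|\theta|}\int_0^\infty t^{\beta-1}e^{-ct^\beta/|\theta|}\dd t\Big)\le\frac C{|z|}.
\]

\emph{Step 4: the range.} The sector $\cK$ is the set on which the two linear forms $\ell_1(\zeta)=\Im\zeta$ and $\ell_2(\zeta)=\Im(e^{\ii\pi\beta}\bar\zeta)$ are positive. For $z\in\C^+$ the variable under the first expectation in \eqref{eq:prob} lies in $\cK$, so $\Phi(z,\theta)\in\cK$.

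For $x>0$, let $z=x+\ii\varepsilon$ with $\varepsilon\downarrow0$. By Fatou's lemma it suffices to show, for $j=1,2$, that $\ell_j$ of this variable has a positive limit with positive probability. If $0<\phi<\pi$, this holds because $\Im\Sigma_\theta<0$ almost surely.

If $\phi\in\{0,\pi\}$, then $\Sigma_\theta$ is a real sum of jumps without drift. The jumps fill $(0,1)$ for $\phi=0$ and $(-\infty,0)\cup(1,\infty)$ for $\phi=\pi$. In both cases the support of $\Sigma_\theta$ contains $[0,\infty)$. On the event $\{\Sigma_\theta>x\}$ the limit is a positive number, so $\ell_2>0$. On $\{x-1<\Sigma_\theta<x\}$ it has argument $\pi\beta$, so $\ell_1>0$. Both events have positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma~\ref{lem:selfmap} and Brouwer's theorem, $\Phi(z,\cdot)$ has a fixed point in the convex compact set $\overline\cK\cap\{|\theta|\le M\}$ for large $M$. This point is not $0$, so it lies in $\cK$.

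The sector is conformally a disc, and $\Phi(z,\cdot)$ is not an automorphism because it is bounded. By the Schwarz lemma, the fixed point $\theta(z)$ is unique, attracts every orbit, and satisfies $|\partial_\theta\Phi(z,\theta(z))|<1$. By the implicit function theorem, $\theta$ is holomorphic on $\C^+$, continuous on $\C^+\cup(0,\infty)$, and infinitely differentiable on $(0,\infty)$.

It remains to prove \eqref{eq:s}. Consider
\[
\tilde\Phi(z,\theta)=1+\beta\int_0^\infty e^{zt-\gamma\psi(t)/\theta}\kappa(t)\dd t .
\]
For $t\ge0$ we have $0\le\kappa(t)\le1$ and $0\le\psi(t)\le t$. So for $\Re z<-\lambda_0$ with $\lambda_0$ large, $\tilde\Phi(z,\cdot)$ is a contraction of the disc $|\theta-1|\le1/2$. Its fixed point $\tilde\theta(z)$ is holomorphic. On the real axis it equals the solution in Lemma~\ref{lem:solve} with $\sigma=0$. By the identity theorem,
\[
s_{\uH_{\alpha,\gamma}}(z)=\int_0^\infty e^{zt-\gamma\psi(t)/\tilde\theta(z)}\dd t,\qquad\Re z<-\lambda_0 .
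\]
On the real axis $\tilde\theta>0$ and $\tilde\theta'=\partial_z\tilde\Phi/(1-\partial_\theta\tilde\Phi)>0$. Hence $\tilde\theta(z)\in\cK$ on a small upper half-disc centered at $-2\lambda_0$. For such $z$, \eqref{eq:growth} allows us to rotate both $t$-integrals to the positive imaginary axis. This shows that $\tilde\theta(z)=\theta(z)$ and that \eqref{eq:s} holds on the half-disc. Both sides of \eqref{eq:s} are holomorphic on $\C^+$, so they agree there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Write $H=H_{\alpha,\gamma}$. By \eqref{eq:s}, \eqref{eq:decay} and the continuity of $\theta$, the function $s_{\uH}$ extends continuously to $(0,\infty)$. Stieltjes inversion shows that $H$ is absolutely continuous there, with the stated density. The density is smooth because $\theta$ is. Since $\theta(x)$ lies in the open sector, $\Im\Sigma_{\theta(x)}<0$ almost surely. Fatou's lemma in \eqref{eq:prob}, applied with $\theta=\theta(x)$ fixed, gives
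\[
\pi\gamma f(x)\ge\E\Im(\Sigma_{\theta(x)}-x)^{-1}>0 .
\]

To find the atom, suppose that $a=\uH(\{0\})>0$. Then $\E h\ge a$, and so $\P(h\ge a/2)\ge a/2$, for every $\lambda$. Let $N$ be the first index with $h_N\ge a/2$. It is independent of $P^*$ and dominated by a geometric variable that does not depend on $\lambda$. All the weights $P_\nu^*$ are positive and decreasing. By Lemma~\ref{lem:limit},
\[
H(\{0\})\le\lambda s_H(-\lambda)=\E\frac\lambda{\lambda+\sum_\nu P_\nu^*h_\nu}\le\E\frac\lambda{\lambda+aP_N^*/2}\longrightarrow0,\qquad\lambda\downarrow0 .
\]
Hence one of $H(\{0\})$ and $\uH(\{0\})=1-\gamma+\gamma H(\{0\})$ vanishes. This forces $H(\{0\})=(1-1/\gamma)_+$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stable}}\label{sec:pfmain}

By (A1), applying independent uniform permutations to the rows of $\tilde X$ does not change its law. It does not change $V$ or equation \eqref{eq:master} either. We may thus condition on the order statistics of all sources. Then $V$ is non-random, and $y_1,\dots,y_m$ are independent uniform permutations of fixed unit vectors with coordinate sum zero. Put
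\[
W=\sum_iv_iy_i^\top,\qquad\cL(W)=\log\det(I+WW^\top/\lambda).
\]
We call $(V,y_1,\dots,y_m)$ a \emph{system} with $n$ columns. In a system we only require that the rows of $V$ have norm at most one and that (A2) holds. Up to the end of Section~\ref{sec:tree}, constants depend only on $\lambda$ and $\gamma_0$.

\begin{proposition}\label{prop:core}
For every system, the assertions of Theorem~\ref{thm:main} hold with $WW^\top$ in place of $R$.
\end{proposition}

The function $x\mapsto\log(1+x^2/\lambda)$ is $\lambda^{-1/2}$-Lipschitz. By Mirsky's inequality for singular values,
\begin{equation}\label{eq:lip}
|\cL(W')-\cL(W)|\le\lambda^{-1/2}\|W'-W\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

\subsection{Removing the normalization}
Let $V$ be as in \eqref{eq:VP}. The $k$th row $W_k$ of $W$ is a non-negative multiple of the centered $k$th row of $X$, so $Y_k=W_k/\|W_k\|$. If the $k$th row of $V$ vanishes, then $Y_k=W_k=0$. Otherwise
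\[
\|W_k\|^2-1=\sum_{i\ne j}V_{ki}V_{kj}\,y_i^\top y_j .
\]
Terms belonging to different unordered pairs are uncorrelated, and $\E(y_i^\top y_j)^2\le1/(n-1)$ by Lemma~\ref{lem:perm}. Since $\|Y_k-W_k\|\le|\,\|W_k\|^2-1|$, we get
\begin{equation}\label{eq:norm}
\E\|Y-W\|_F^2\le\frac{2p}{n-1}.
\end{equation}
By \eqref{eq:lip}, $\E|\cL(Y)-\cL(W)|\le C\sqrt n$. So Theorem~\ref{thm:main} follows from Proposition~\ref{prop:core}.

\subsection{Inserting one source}
For a matrix $W$, let $G=(I+W^\top W/\lambda)^{-1}$ and $h_\mu=G_{\mu\mu}\in(0,1]$.

Suppose that $W'-W$ has rank one. Then $G'-G$ has rank at most two and norm at most one. Moreover, $G$ is a diagonal block of $(I+\ii M/\sqrt\lambda)^{-1}$ with $M=\big(\begin{smallmatrix}0&W\\W^\top&0\end{smallmatrix}\big)$, so $\|G'-G\|\le\|W'-W\|/\sqrt\lambda$. Therefore
\begin{equation}\label{eq:infl}
\sum_\mu|h'_\mu-h_\mu|\le2\min\{1,\|W'-W\|/\sqrt\lambda\}.
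\end{equation}

\begin{lemma}\label{lem:insert}
Let $W$ be a fixed matrix and $\|v\|^2\le\gamma_0n$. Let $y$ be a unit vector with sum zero, supported on a set of at least $n$ columns and uniformly permuted on that set. With $a=v^\top(\lambda I+WW^\top)^{-1}v$,
\[
\Big|\E\cL(W+vy^\top)-\cL(W)-\E\log\Big(1+a\sum_\mu y_\mu^2h_\mu\Big)\Big|\le\frac{C\|v\|^2}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Put $b=W^\top(\lambda I+WW^\top)^{-1}v$, $u=y^\top b$ and $q=y^\top Gy\in[0,1]$. Then $\|b\|^2\le a\le a_*:=\|v\|^2/\lambda$. The determinant formula for a rank two update gives
\[
\Delta:=\cL(W+vy^\top)-\cL(W)=\log\big((1+u)^2+aq\big).
\]
We claim that
\[
\Big|\Delta-\log(1+aq)-\frac{2u}{1+aq}\Big|\le C(1+\sqrt{a_*})\,u^2 .
\]
For $|u|\le1/4$ this is Taylor's formula. For $|u|>1/4$, each of the three terms is at most $2\sqrt{a_*}$ in absolute value; for $\Delta$ this is \eqref{eq:lip}.

By Lemma~\ref{lem:perm}, $\E u=0$ and $\E u^2\le a_*/(n-1)$. Since $a_*\le Cn$, the right-hand side of the claim has expectation at most $Ca_*/\sqrt n$. Next,
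\[
\Big|\E\frac u{1+aq}\Big|=\Big|\E\frac{u\,aq}{1+aq}\Big|\le\min(1,a_*)\,\E|u|\le\frac{Ca_*}{\sqrt n}.
\]
Finally, replacing $q$ by $\sum_\mu y_\mu^2h_\mu$ in $\log(1+aq)$ costs at most $Ca_*/\sqrt n$ in expectation, again by Lemma~\ref{lem:perm}.
\end{proof}

\subsection{Doubling}
The \emph{$N$-fold lift} of a system has $Nn$ columns and the block diagonal matrix $V\oplus\dots\oplus V$ with $N$ blocks. Each of the $N$ copies of $y_i$ is padded with zeros to length $Nn$ and permuted uniformly, independently of all the others. The lift is again a system, with the same ratio $p/n$. Denote its matrix by $W^{(N)}$. The $2$-fold lift of the $N$-fold lift is the $2N$-fold lift.

\begin{lemma}\label{lem:double}
For every system, $\big|\frac1n\E\cL(W)-\frac1{2n}\E\cL(W^{(2)})\big|\le Cn^{-1/3}$.
\end{lemma}

\begin{proof}
Split the $2n$ columns into two halves $J_1$ and $J_2$. Call copy $e\in\{1,2\}$ of a source \emph{confined} if its $n$ entries are permuted within $J_e$. Call it \emph{spread} if its padded vector is permuted over all $2n$ columns. If all copies are confined, the expectation of $\cL$ is $2\E\cL(W)$. If all are spread, it is $\E\cL(W^{(2)})$.

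We switch the copies from confined to spread one at a time, treating both copies of source $1$ first, then both copies of source $2$, and so on. Since $\sum_i\|v_i\|^2\le p$, it suffices to show that switching a copy of source $i$ changes the expectation by at most $C\|v_i\|^2n^{-1/3}$.

\emph{Step 1: one switch.} Remove the copy in question and condition on the remaining matrix. Let $a\le\|v_i\|^2/\lambda$ and $h_1,\dots,h_{2n}$ be the quantities of Lemma~\ref{lem:insert} for that matrix. For a set $J$ of $n$ columns, let $\eta_J$ be the empirical law of $(h_\mu)_{\mu\in J}$, and put
\[
\varphi(J)=\E\log\Big(1+a\sum_{\mu\in J}y_\mu^2h_\mu\Big),
\]
where $y$ is $y_i$ permuted uniformly over $J$. Matching the ordered values of $h$ on two such sets and using $\E y_\mu^2=1/n$, we find
\[
|\varphi(J)-\varphi(J')|\le a\,\cW(\eta_J,\eta_{J'}).
\]
A confined copy corresponds to $J=J_e$, and a spread copy to a uniformly random $J$. For random $J$, each value of the distribution function of $\eta_J$ has variance at most $1/n$. Hence $\E_J\cW(\eta_J,\frac12(\eta_{J_1}+\eta_{J_2}))\le n^{-1/2}$. By Lemma~\ref{lem:insert}, the switch changes the expectation of $\cL$ by at most
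\begin{equation}\label{eq:switch}
C\|v_i\|^2\big(n^{-1/2}+\E\,\cW(\eta_{J_1},\eta_{J_2})\big).
\end{equation}

\emph{Step 2: the two halves agree.} Remove the other copy of source $i$ as well. By \eqref{eq:infl}, this changes $\cW(\eta_{J_1},\eta_{J_2})$ by at most $2/n$. What remains is invariant in law under exchanging the two blocks of rows together with the two halves of the columns. So $\eta_{J_1}$ and $\eta_{J_2}$ have the same distribution.

Divide $[0,1]$ into $L$ intervals of length $1/L$. Let $Z_{e,l}$ be the integral over the $l$th interval of the distribution function of $\eta_{J_e}$. The difference of two distribution functions has total variation at most two, so
\[
\cW(\eta_{J_1},\eta_{J_2})\le\sum_{l=1}^L|Z_{1,l}-Z_{2,l}|+\frac2L .
\]
By \eqref{eq:infl}, resampling a copy of source $j$ changes the vector $(Z_{e,l})_l$ by at most $C\|v_j\|/n$ in $\ell^1$, and hence in $\ell^2$. The Efron--Stein inequality gives
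\[
\sum_l\Var Z_{e,l}\le\frac C{n^2}\sum_j\|v_j\|^2\le\frac Cn .
\]
Since $\E Z_{1,l}=\E Z_{2,l}$, we obtain $\E\,\cW(\eta_{J_1},\eta_{J_2})\le C\sqrt{L/n}+2/L$. Choose $L=\lceil n^{1/3}\rceil$ and insert the result in \eqref{eq:switch}.
\end{proof}

\subsection{The limit of the lifts}\label{sec:tree}
Equation \eqref{eq:master} is the fixed point equation of the map $\Psi$ in Lemma~\ref{lem:fix}, with $r=1/n$. It therefore has a unique solution $\eta$.

\begin{lemma}\label{lem:tree}
Fix a system and let $N\to\infty$. Then $\E\big(I+W^{(N)\top}W^{(N)}/\lambda\big)^{-1}_{11}\to\int h\,\eta(\mathrm dh)$.
\end{lemma}

\begin{proof}
Call each of the $N$ blocks of $p$ rows a \emph{cluster}. Form a bipartite graph on clusters and columns as follows. Every cluster has one edge for each label $(i,\nu)$, $i\le m$, $\nu\le n$. This edge ends at the column that receives the $\nu$th entry of the cluster's copy of $y_i$.

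Here $m$ and $n$ are fixed. For each $k$, the neighborhood of radius $2k$ of column $1$ therefore converges in total variation to the corresponding part of a Galton--Watson tree. In this tree a column has, independently for each label, a Poisson$(1/n)$ number of child clusters attached by that label. A cluster has one child column for every other label.

On a finite tree rooted at a column, let $h$ be the root entry of $G$. Two Schur complements give
\[
h=\Big(1+\sum c\Big)^{-1},
\]
where the sum runs over the child clusters of the root. A cluster attached by the label $(j,\nu)$ contributes the quantity $c_{j\nu}$ of \eqref{eq:Ac}, in which $h_{i\mu}$ is the root entry for the subtree at its child with label $(i,\mu)$. On the Galton--Watson tree, one step of this recursion is the map $\Psi$.

Suppose that the neighborhood of radius $2k$ is a tree. Write
\[
I+W^{(N)\top}W^{(N)}/\lambda=I+M_{\rm in}+M_{\rm out},
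\]
where $M_{\rm in}$ comes from the clusters in the neighborhood and $M_{\rm out}$ from all other clusters. The matrix $M_{\rm out}$ is positive semidefinite and vanishes on the columns at distance less than $2k$.

Dropping $M_{\rm out}$ increases the $(1,1)$ entry of the inverse and yields the recursion with boundary values $h=1$. Restricting to the columns at distance less than $2k$ decreases that entry and yields the recursion with boundary values $h=0$. Hence all limit points of the expectation lie between the means of $\Psi^k\delta_0$ and $\Psi^k\delta_1$. By Lemma~\ref{lem:fix}, both means tend to $\int h\,\eta(\mathrm dh)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
The expected spectral distribution of $W^{(N)}W^{(N)\top}$ has mean $\|V\|_F^2/p\le1$. The columns are exchangeable, so Lemma~\ref{lem:tree} shows that its Stieltjes transform converges on the negative axis. It therefore converges weakly to a law $H_n$ with mean at most one and $\lambda s_{\uH_n}(-\lambda)=\E_hh$. The other identity in \eqref{eq:Hn} follows from \eqref{eq:mecke}.

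Because the means are bounded, the integrals of $\log(1+x/\lambda)$ converge as well. Apply Lemma~\ref{lem:double} to the $2^j$-fold lifts and sum over $j\ge0$:
\[
\Big|\frac1n\E\cL(W)-\gamma_n\int\log(1+x/\lambda)\,H_n(\mathrm dx)\Big|\le C\sum_{j\ge0}(2^jn)^{-1/3}\le Cn^{-1/3}.
\]
By \eqref{eq:lip} and the Efron--Stein inequality, $\Var\cL(W)\le C\sum_i\|v_i\|^2\le Cn$. This proves \eqref{eq:rate} for $WW^\top$.

Finally, the laws on $[0,\infty)$ with mean at most $K$ form a weakly compact set. On this set the functionals $H\mapsto\int\log(1+x/\lambda)\,H(\mathrm dx)$ are continuous. They separate points, because their derivative in $\lambda$ determines $s_H(-\lambda)$. So for every $\varepsilon>0$, sufficient closeness of finitely many of them forces the L\'evy distance below $\varepsilon$. The mean of $F^R$ is at most one, and that of $F^{WW^\top}$ is at most $K$ with probability at least $1-1/K$. This gives the uniform convergence in probability in both cases.
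\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
(a) By (F2), the blocks of $(V,P)$ converge in law to $(V^*,P^*)$. Lemma~\ref{lem:limit} and Theorem~\ref{thm:main} give convergence in probability. Each source affects a bounded number of rows of $Y$, so the convergence is almost sure, as in the proof of Theorem~\ref{thm:iff}.

(b) Divide the rows into consecutive groups of length $L+q$, and keep the first $L$ rows of each complete group. Rows kept from different groups involve disjoint sets of sources. They form a model of type (a) with ratio $\gamma L/(L+q)$. By the rank inequality, deleting the other rows changes the distribution function $F^{Y^\top Y}$ by at most $\gamma q/(L+q)+o(1)$. Hence the limits $\uH$ of these block models form a Cauchy sequence in the L\'evy metric, and $F^{Y^\top Y}$ converges almost surely to its limit.

(c) By \eqref{eq:norm} we may replace $Y$ by $W$. Deleting the column $v_0$ of $V$ changes $W$ by a matrix of rank one, which does not affect the LSD. What is left is a system whose matrix $V$ is diagonal, with $V_{kk}^2=B_k/(B_k+b^2B_0)$.

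Condition on $B_0$, and suppose that $b^2B_0/a_n^2\to\sigma$. Proposition~\ref{prop:core}, (F2) and Lemmas~\ref{lem:limit} and~\ref{lem:solve} give convergence in probability to $H^{(\sigma)}$. Since $B_0/a_n^2$ converges in law to $B_1^*$, Skorokhod's representation yields the claim.

Letting $\lambda\to\infty$ in $s_{H^{(\sigma)}}(-\lambda)=\E(\lambda+A)^{-1}$ shows that $H^{(\sigma)}$ has mean $\E[B_1^*/(B_1^*+\sigma)]$. This is strictly decreasing in $\sigma$. \qed

\appendix

\section{Useful results}

\begin{lemma}\label{lem:perm}
Let $n\ge4$, and let $y$ be a uniform permutation of a unit vector in $\R^n$ with coordinate sum zero. Then $\E y=0$. For $b\in\R^n$ and every symmetric matrix $M$ with $\|M\|\le1$,
\[
\E(y^\top b)^2\le\frac{\|b\|^2}{n-1},\qquad\E\Big(y^\top My-\sum_\mu M_{\mu\mu}y_\mu^2\Big)^2\le\frac Cn .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\E yy^\top=(I-\mathbf 1\mathbf 1^\top/n)/(n-1)$.

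Write $m_{31}=\E y_1^3y_2$, and similarly for the other moments of order four. We have $m_4\le1/n$ and $m_{22}\le1/(n(n-1))$. Multiplying $\sum_\mu y_\mu=0$ by $y_1^3$, $y_1^2y_2$ and $y_1y_2y_3$ gives
\[
m_4+(n-1)m_{31}=0,\qquad m_{31}+m_{22}+(n-2)m_{211}=0,\qquad3m_{211}+(n-3)m_{1111}=0 .
\]
Hence $m_{211}=O(n^{-3})$ and $m_{1111}=O(n^{-4})$.

Let $M^\circ$ be the off-diagonal part of $M$, so that $\|M^\circ\|\le2$. Then
\[
\E(y^\top M^\circ y)^2=2S_2\,m_{22}+4S_3\,m_{211}+S_4\,m_{1111},
\]
where $S_2=\|M^\circ\|_F^2$ and $S_3=\|M^\circ\mathbf 1\|^2-S_2$ are $O(n)$, and $S_4=(\mathbf 1^\top M^\circ\mathbf 1)^2-4S_3-2S_2$ is $O(n^2)$.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $(V,P)$ be a possibly random pair, where $V$ has fixed size, $\|V\|^2\le K$, $P_{i\nu}\ge0$ and $\sum_\nu P_{i\nu}\le1$. Let $r,\lambda>0$. For a law $\eta$ on $[0,1]$, let $\Psi\eta$ be the law of $(1+\sum c)^{-1}$. Here the sum runs over a Poisson process with intensity $r\sum_{j,\nu}\mathrm{Law}(c_{j\nu})$, and $c_{j\nu}$ is given by \eqref{eq:Ac}.

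Then $\Psi$ has exactly one fixed point, and $\Psi^k\eta_0$ converges to it for every $\eta_0$. At the fixed point,
\begin{equation}\label{eq:mecke}
1-\E h=r\,\E\tr\big[A(\lambda I+A)^{-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
The Poisson sum has mean at most $r\E\|V\|_F^2/\lambda$, so $\Psi$ is well defined. Its Laplace exponent is $r\E\Lambda_t(V,P;\eta)$, so $\Psi$ is weakly continuous.

Couple two input laws so that $h\ge(1-\varepsilon)h'$, and use the same Poisson process of labels and pairs $(V,P)$ for both. Put $\delta=K/(\lambda+K)<1$. Let $A$ and $A'$ be the two matrices in \eqref{eq:Ac} with the term $(j,\nu)$ omitted. Since $0\le A'\le VV^\top\le KI$,
\[
\lambda I+A\ge\lambda I+(1-\varepsilon)A'\ge(1-\delta\varepsilon)(\lambda I+A').
\]
Thus $c_{j\nu}\le c'_{j\nu}/(1-\delta\varepsilon)$, and the outputs satisfy $h\ge(1-\delta\varepsilon)h'$.

Start from $\varepsilon=1$ and argue in both directions. This gives $\cW(\Psi^k\eta_0,\Psi^k\eta_0')\le\delta^k$ for any two initial laws. Existence, uniqueness and convergence follow.

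At the fixed point, $1-h=h\sum c$. By the Mecke formula and the Sherman--Morrison identity,
\[
1-\E h=r\sum_{j,\nu}\E\frac{c_{j\nu}h_{j\nu}}{1+c_{j\nu}h_{j\nu}}=r\sum_{j,\nu}\E\big[P_{j\nu}h_{j\nu}\,v_j^\top(\lambda I+A)^{-1}v_j\big],
\]
which is \eqref{eq:mecke}.
\end{proof}

\end{document}
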